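\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\fle}{\stackrel{\iota}{\le}}
\newcommand{\feq}{\stackrel{\iota}{=}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\hull}{\mathrm{hull}}
\allowdisplaybreaks[1]

\begin{document}
\title{Recognizing Bayesian Network Structures and Combining Markov Chains are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bayesian network structure (directed acyclic graph) is a compact way to record a set of conditional independencies. We show that no algorithm can tell which sets can be recorded in this way: it is undecidable whether a given set of conditional independencies is logically equivalent to a Bayesian network structure. This holds even if the set comes from two network structures with at most two parents per node. For such a pair, one cannot even decide whether it forces all the random variables to be mutually independent. We then consider the simplest networks, Markov chains of single random variables. We show that there is a constant $k_0$ such that implication from $k_0$ Markov chains is undecidable, whereas implication from two Markov chains can be decided in polynomial time. These results answer the three open problems posed by Li (2024), except for the exact number of Markov chains at which undecidability begins.
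\end{abstract}

\medskip

\section{Introduction}

A Bayesian network structure is a directed acyclic graph that encodes conditional independencies (CIs) among random variables \cite{pearl}. Passing from the graph to the CIs is easy, since $d$-separation finds all of them \cite{gvp,meek}. An expert, however, may supply the CIs rather than the graph, and two experts may supply two different graphs \cite{matzkevich,sagrado}. One then has to go in the opposite direction:

\smallskip

\emph{Given a set of conditional independencies, is there a Bayesian network structure that says exactly the same thing? In particular, can two given network structures be merged into one without gaining or losing knowledge?}

\smallskip

Verma and Pearl \cite{vp} gave an algorithm for the case where all the CIs that hold are listed explicitly. They also discussed an input that lists only a basis, and identified the implication problem for CIs as the obstacle. That problem was later proved undecidable by Li \cite{li23} and by K\"uhne and Yashfe \cite{ky}. Li \cite{lipair} then showed that it is undecidable even when the premises are two Bayesian network structures. Subsequent hardness results concern bounded cardinalities \cite{makowski} and limits of entropy functions \cite{yashfe}.

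These results do not answer the question above. Implication could be hard only for sets of CIs that are far from every Bayesian network, and a recognition algorithm would merely have to reject such sets. The paper \cite{lipair} accordingly ends with three open problems:
\begin{enumerate}
\item \emph{Recognition.} Can one decide whether a set of CIs is equivalent to some network structure, or to a given one?
\item \emph{Compatibility.} Can one decide whether several network structures are satisfied by random variables that are not mutually independent?
\item \emph{Markov chains.} Can one decide whether two Markov chains imply a third? What is the largest fixed number of chains for which implication is decidable?
\end{enumerate}

In this paper, we answer the first two problems in the negative. Both are undecidable already for two networks with at most two parents per node, and neither ``two'' can be lowered for compatibility. Thus an algorithm fails not only on individual queries about a pair of networks. It cannot even notice that the pair has collapsed to the graph with no edges. For the third problem, we give a polynomial-time algorithm for two chains, and we prove undecidability for a fixed number $k_0$ of chains. Hence a largest decidable number exists and lies between $2$ and $k_0-1$. We do not determine its exact value.

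The first two results need more than undecidable implication. The two networks of \cite{lipair} share an adjacent pair of nodes, so they are always compatible. We need a construction in which \emph{every} dependence, including dependence among the auxiliary variables, disappears when a certain group has no nontrivial finite quotient. We keep two ideas of \cite{lipair}: a normal form with functional dependencies and two mutual independence conditions, and the use of a pair of networks to impose functional dependencies on sufficient statistics. We reach the normal form by a different argument, which does not create new nontrivial solutions.

The result on Markov chains uses a different method. The proofs in \cite{li23,ky,lipair} rest on statements such as ``$Z$ is a function of the pair $(X,Y)$''. A chain of single variables never conditions on a pair, so those proofs do not apply, even when the number of chains is unbounded. We instead read each Markov chain as an identity between products of conditional expectations, and run a Turing machine on these products. If the machine runs forever, an arbitrarily long product of projections appears, and this forces a new Markov chain. If it halts, its finite history gives a counterexample.

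In sum, undecidability is not confined to hard queries about complicated networks. It occurs for the weakest question about a pair of networks, and for a bounded number of the simplest networks.

\medskip

\section{Preliminaries}

Random variables are discrete and take finitely many values. Write $[n]:=\{1,\ldots,n\}$ and $X_{\mathcal A}:=(X_i)_{i\in\mathcal A}$. A distribution is \emph{strictly positive} if it gives positive probability to every point of the product of the supports. The Markov chain $X_1\to\cdots\to X_\ell$ means that $X_{i+1}\indep X_{[i-1]}\,|\,X_i$ for $2\le i<\ell$. As in \cite{lipair}, the \emph{functional dependency} $X\fle Y$ means that $X$ is a function of $Y$, and $X\feq Y$ means that this holds in both directions.

A \emph{CI} is a statement $X_{\mathcal A}\indep X_{\mathcal B}\,|\,X_{\mathcal C}$ with $\mathcal A,\mathcal B,\mathcal C\subseteq[n]$ disjoint. For a set $\mathcal S$ of CIs, $\Cl(\mathcal S)$ is the set of CIs that hold in every distribution satisfying $\mathcal S$.

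Let $G$ be a directed acyclic graph on $[n]$. Its set $\mathcal I_\ell(G)$ of local CIs says that each node is independent of its other non-descendants given its parents. A distribution \emph{satisfies} $G$ if it satisfies $\mathcal I_\ell(G)$, or equivalently \cite{pearl} if
\begin{equation}
p(x_1,\ldots,x_n)=\prod_{i=1}^n p\big(x_i\,|\,x_{\pa_G(i)}\big).\label{eq:factor}
\end{equation}
The set $\mathcal I(G):=\Cl(\mathcal I_\ell(G))$ consists exactly of the $d$-separations of $G$ \cite{gvp,meek}. In particular, two nodes are conditionally independent given some set according to $\mathcal I(G)$ if and only if they are not adjacent. We write $\mathcal I(G_1,G_2):=\Cl(\mathcal I_\ell(G_1)\cup\mathcal I_\ell(G_2))$. Network structures on $[n]$ are \emph{compatible} if they are all satisfied by one distribution under which $X_1,\ldots,X_n$ are not mutually independent.

We use two standard facts. The second is known as double Markovity \cite[Problem 16.25]{ck}.

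\medskip

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $T\fle Y$, $T\fle Z$ and $Y\indep Z\,|\,X$, then $T\fle X$.
\item[(b)] If $R\indep Y\,|\,Z$ and $R\indep Z\,|\,Y$, then there is $T$ with $T\fle Y$, $T\fle Z$ and $R\indep(Y,Z)\,|\,T$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
For (a), we have $T\indep T\,|\,X$. For (b), let $T$ be the random vector $p_{R|Y,Z}(\cdot|Y,Z)$. It equals both $p_{R|Y}(\cdot|Y)$ and $p_{R|Z}(\cdot|Z)$, and the conditional distribution of $R$ given $T$ is $T$.
\end{IEEEproof}

\medskip

\section{Undecidability Results}

A single network structure is compatible exactly when it has an edge. Our first main result concerns two structures. It is proved in Sections \ref{sec:fd} and \ref{sec:networks}.

\medskip

\begin{thm}\label{thm:compat}
No algorithm decides whether two given directed acyclic graphs $G_1,G_2$ on $[n]$ are compatible. This remains true if every node has at most two parents in each graph and no two nodes are adjacent in both graphs.
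\end{thm}

\medskip

Incompatibility is the conjunction of the $n$ CIs $X_i\indep X_{[n]\setminus\{i\}}$, so Theorem \ref{thm:compat} also gives a new proof that $\mathcal I(G_1,G_2)$ cannot be computed \cite{lipair}. More importantly, it settles the recognition problem.

\medskip

\begin{cor}\label{cor:recog}
Neither of the following problems is decidable:
\begin{itemize}
\item Given a set $\mathcal S$ of CIs, determine whether $\Cl(\mathcal S)=\mathcal I(G)$ for some directed acyclic graph $G$.
\item Given $\mathcal S$ and $G$, determine whether $\Cl(\mathcal S)=\mathcal I(G)$.
\end{itemize}
Both remain undecidable for $\mathcal S=\mathcal I_\ell(G_1)\cup\mathcal I_\ell(G_2)$, where $G_1,G_2$ have at most two parents per node.
\end{cor}
\begin{IEEEproof}
Take $G_1,G_2$ as in Theorem \ref{thm:compat}, and let $G_\emptyset$ be the graph with no edges. The pair is incompatible if and only if $\Cl(\mathcal S)=\mathcal I(G_\emptyset)$. This proves the second claim. Now suppose $\Cl(\mathcal S)=\mathcal I(G)$ for some $G$. Any two nodes are non-adjacent in $G_1$ or in $G_2$, so $\Cl(\mathcal S)$ makes them conditionally independent given some set. Hence $G=G_\emptyset$, which proves the first claim.
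\end{IEEEproof}

\medskip

Approximate merging does not avoid the difficulty. Among the networks $G$ with $\mathcal I(G)\subseteq\mathcal I(G_1,G_2)$, the least number of edges is zero exactly when the pair is incompatible. So this number cannot be approximated within any factor.

The next proposition, proved in Appendix \ref{app:sharp}, shows that Theorem \ref{thm:compat} needs nodes with two parents and needs zero probabilities.

\medskip

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item[(a)] Compatibility is decidable for any number of network structures with at most one parent per node.
\item[(b)] Two network structures are satisfied by a strictly positive distribution that is not a product if and only if some two nodes are adjacent in both.
\end{enumerate}
\end{prop}

\medskip

We now turn to Markov chains. A sequence $(i_1,\ldots,i_\ell)$ of indices in $[n]$ specifies the chain $X_{i_1}\to\cdots\to X_{i_\ell}$. Different chains may involve different variables. Our second main result is proved in Section \ref{sec:chains}.

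\medskip

\begin{thm}\label{thm:chains}
There is a constant $k_0$ such that, for every fixed $k\ge k_0$, no algorithm solves the following problem: given $k$ sequences of indices and distinct indices $x,y,z$, determine whether the $k$ Markov chains imply $X_x\to X_y\to X_z$. This remains true if no index is repeated within a sequence, and also if only strictly positive distributions are considered.
\end{thm}

\medskip

The proof also shows that CI implication is undecidable when every premise, and the conclusion, has the form $X_u\indep X_w\,|\,X_v$ with three single variables. In contrast, we prove the following in Section \ref{sec:two}.

\medskip

\begin{thm}\label{thm:two}
Whether two given Markov chains imply a third can be decided in polynomial time, even if indices may be repeated within each of the three sequences.
\end{thm}

\medskip

\section{Functional Dependencies with Only Trivial Solutions}\label{sec:fd}

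A \emph{system} is a finite list of functional dependencies and unconditional independence conditions on finitely many random variables. A solution is \emph{trivial} if every variable is constant. It is \emph{linear} if all the variables are linear functions of one uniformly distributed vector over a finite field. We reduce from the following theorem.

\medskip

\begin{thm}[Bridson and Wilton \cite{bw}]\label{thm:bw}
No algorithm decides whether a group given by a finite presentation has a nontrivial finite quotient.
\end{thm}

\medskip

The next lemma uses the encoding of groups by Dowling geometries from \cite{ky}; see also \cite{matus,li23}. Condition 4 in its proof is what makes all the variables collapse together.

\medskip

\begin{lem}\label{lem:group}
From a finite presentation of a group $\Gamma$, one can compute a system with the following property. If $\Gamma$ has a nontrivial finite quotient, the system has a nontrivial linear solution. Otherwise all its solutions are trivial.
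\end{lem}
\begin{IEEEproof}
Add generators for the identity, for the inverses of the original generators, and for the prefixes of the relators. We may then assume that the generating set $\mathcal G$ contains a symbol $e$, that every relation has the form $st=u$ with $s,t,u\in\mathcal G$, and that $es=s$ and $se=s$ are relations for all $s\in\mathcal G$.

The variables are $A_1,A_2,A_3$ and $L^s_{ij}$ for $s\in\mathcal G$ and $ij\in\{12,23,13\}$. The conditions are:
\begin{enumerate}
\item $A_1\indep A_2$ and $(A_1,A_2)\indep A_3$.
\item Each of $A_i,A_j,L^s_{ij}$ is a function of the other two, $L^s_{ij}\indep A_i$, and $L^s_{ij}\indep A_j$.
\item $L^u_{13}\fle(L^t_{12},L^s_{23})$ for every relation $st=u$.
\item $A_1\fle(L^s_{12})_{s\in\mathcal G}$.
\end{enumerate}

Suppose $Q$ is a nontrivial finite quotient of $\Gamma$. Choose a prime $p$ that does not divide $|Q|$, and let $\mathcal U$ be the space of functions $Q\to\mathbb F_p$ with sum zero. Then $\mathcal U\neq0$, the group $\Gamma$ acts on $\mathcal U$ by translation, and $0$ is the only fixed vector. Take $A_1,A_2,A_3$ independent and uniform on $\mathcal U$, and put $L^s_{ij}=A_j-sA_i$. Conditions 1 and 2 are clear. Condition 3 holds because $L^u_{13}=L^s_{23}+sL^t_{12}$. Condition 4 holds because the differences $L^e_{12}-L^s_{12}=(s-1)A_1$ determine $A_1$.

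Conversely, consider any solution, and let $\mathcal A_i$ be the support of $A_i$. By Condition 2, the support of $(A_i,A_j)$ given any value of $L^s_{ij}$ is the graph of a bijection $\mathcal A_i\to\mathcal A_j$. These graphs partition $\mathcal A_i\times\mathcal A_j$, since $A_i\indep A_j$ and $L^s_{ij}\fle(A_i,A_j)$. Hence the three supports have a common size $q$, and the set $F^s_{ij}$ of these bijections has exactly $q$ elements.

Take a relation $st=u$, and let $f\in F^t_{12}$ and $g\in F^s_{23}$. The triples $(a,f(a),gf(a))$ for $a\in\mathcal A_1$ all have positive probability, and they give the same values to $L^t_{12}$ and $L^s_{23}$. By Condition 3, they give the same value to $L^u_{13}$. Thus $gf\in F^u_{13}$. Comparing cardinalities,
\begin{equation}
gF^t_{12}=F^u_{13}=F^s_{23}f\qquad\text{for all }f\in F^t_{12},\ g\in F^s_{23}.\label{eq:coset}
\end{equation}

Identify $\mathcal A_1,\mathcal A_2,\mathcal A_3$ using one element of $F^e_{12}$ and one element of $F^e_{23}$, so that both become the identity map. Applying \eqref{eq:coset} to $es=s$ and $se=s$ gives $F^s_{12}=F^s_{13}=F^s_{23}=:F^s$. The finite set $H:=F^e$ is closed under composition, so it is a group. Also $fH=F^s=Hf$ for every $f\in F^s$. Therefore $F^s$ is an element of $N/H$, where $N$ is the normalizer of $H$ in the symmetric group of $\mathcal A_1$. By \eqref{eq:coset}, $s\mapsto F^s$ defines a homomorphism $\Gamma\to N/H$.

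If $\Gamma$ has no nontrivial finite quotient, then $F^s=H$, and hence $L^s_{12}\feq L^e_{12}$, for all $s$. Condition 4 now gives $A_1\fle L^e_{12}$. As $A_1\indep L^e_{12}$, we get $q=1$, and the solution is trivial.
\end{IEEEproof}

\medskip

Next we reduce the number of independence conditions to two. A system is in \emph{normal form} if it has variables $V_1,\ldots,V_n$ and consists of
\begin{itemize}
\item mutual independence of $(V_i)_{i\in\mathcal C_1}$ and mutual independence of $(V_i)_{i\in\mathcal C_2}$, where $\mathcal C_1\cap\mathcal C_2=\emptyset$, and
\item functional dependencies $V_{b_j}\fle V_{\mathcal A_j}$ for $j\in[k]$, where $1\le|\mathcal A_j|\le2$ and $b_j\notin\mathcal A_j$,
\end{itemize}
and if, for each $t\in\{1,2\}$, every variable can be reached from $V_{\mathcal C_t}$ by applying the dependencies repeatedly.

\medskip

\begin{lem}\label{lem:normal}
From a system, one can compute a system in normal form with the following property. If the original system has a nontrivial linear solution, the new one has a nontrivial solution. If the original system has only trivial solutions, so does the new one.
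\end{lem}
\begin{IEEEproof}
Let the original variables be $W_1,\ldots,W_r$, and write the independence conditions as $W_{\mathcal B_j}\indep W_{\mathcal B'_j}$ for $j\in[m]$. Keep the variables and their functional dependencies, and discard the independence conditions. Introduce variables $W,R$ and $M_j,P_j,Q_j$ for $j\in[m]$. Require that $W,M_1,\ldots,M_m$ be mutually independent, that $R,P_1,Q_1,\ldots,P_m,Q_m$ be mutually independent, and that for all $j$,
\begin{gather}
W\feq(W_1,\ldots,W_r),\qquad W\fle\big(R,(P_l,Q_l)_l\big),\qquad R\fle\big(W,(P_l,Q_l)_l\big),\label{eq:n1}\\
M_j\fle\big(R,(P_l,Q_l)_{l\neq j}\big),\qquad(P_j,Q_j)\fle(W,M_j),\label{eq:n2}\\
W_{\mathcal B_j}\fle(P_j,M_j),\qquad W_{\mathcal B'_j}\fle(Q_j,M_j).\label{eq:n3}
\end{gather}
By \eqref{eq:n1} and \eqref{eq:n2}, every variable can be reached from either of the two independent families.

Consider a solution of the new system. By the first part of \eqref{eq:n2}, the variables $P_j,Q_j,M_j$ are mutually independent. So \eqref{eq:n3} gives $W_{\mathcal B_j}\indep W_{\mathcal B'_j}\,|\,M_j$. Since $M_j\indep W$, we obtain $W_{\mathcal B_j}\indep W_{\mathcal B'_j}$. Thus $W_1,\ldots,W_r$ solve the original system. Suppose they are constant. Then $(P_j,Q_j)$ is a function of $M_j$ and is independent of $M_j$, so it is constant. By \eqref{eq:n1} and \eqref{eq:n2}, so are $R$ and all the $M_j$.

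Conversely, take a nontrivial linear solution of the original system. Then $W:=(W_1,\ldots,W_r)$ is uniform on a vector space $\mathcal U$, and $(W_{\mathcal B_j},W_{\mathcal B'_j})=\pi_jW$ for a linear map $\pi_j$. By independence, the image of $\pi_j$ is a product $\mathcal U_j\times\mathcal U'_j$ of two vector spaces. Let $\sigma_j:\mathcal U_j\times\mathcal U'_j\to\mathcal U$ be a linear right inverse of $\pi_j$. Take the pairs $(P_j,Q_j)$ uniform on $\mathcal U_j\times\mathcal U'_j$, independent of each other and of $W$, and put
\[
M_j=\pi_jW-(P_j,Q_j),\qquad R=W-\sum_l\sigma_l(P_l,Q_l).
\]
Both $(W,(M_j)_j)$ and $(R,(P_j,Q_j)_j)$ are images of $(W,(P_j,Q_j)_j)$ under bijections of $\mathcal U\times\prod_j(\mathcal U_j\times\mathcal U'_j)$. Hence both are uniform, which gives the two independence conditions. Moreover,
\[
M_j=\pi_j\Big(R+\sum_{l\neq j}\sigma_l(P_l,Q_l)\Big),
\]
which gives the first part of \eqref{eq:n2}. The other dependencies are immediate.

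Finally, split each dependency so that it determines a single variable. Whenever a dependency has more than two determining variables, replace two of them, say $V$ and $V'$, by a new variable $V''$, and impose $V''\feq(V,V')$. This preserves all the properties above.
\end{IEEEproof}

\medskip

\section{Construction of the Bayesian Networks}\label{sec:networks}

Consider a system in normal form. For $t\in\{1,2\}$, fix a way of reaching all the variables from $V_{\mathcal C_t}$. It defines a directed acyclic graph $D_t$ on $[n]$. The nodes of $\mathcal C_t$ have no parents in $D_t$, and every other node $i$ has parent set $\mathcal A_j$ for some $j$ with $b_j=i$. Since $\mathcal C_1\cap\mathcal C_2=\emptyset$, every $i\in[n]$ equals $b_j$ for at least one $j$.

The networks have nodes $Y_i,Z_i$ for $i\in[n]$, and $X_j$ for $j\in[k]$.
\begin{itemize}
\item Network 1 has the edges
\begin{itemize}
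\item $Y_i\to Y_{i'}$ for each edge $i\to i'$ of $D_1$;
\item $Y_i\to X_{j_1}\to\cdots\to X_{j_l}\to Z_i$ for each $i$, where $j_1<\cdots<j_l$ are the indices $j$ with $b_j=i$.
\end{itemize}
\item Network 2 has the edges
\begin{itemize}
\item $Z_i\to Z_{i'}$ for each edge $i\to i'$ of $D_2$;
\item $Z_i\to Y_i$ for each $i$;
\item $Z_i\to X_j$ for each $j$ and each $i\in\mathcal A_j$.
\end{itemize}
\end{itemize}
Every node has at most two parents in each network. No two nodes are adjacent in both, because each path in Network 1 contains at least one $X_j$, and $b_j\notin\mathcal A_j$.

Let the \emph{block} $B_i$ consist of $Y_i$, $Z_i$ and the $X_j$ with $b_j=i$. Let $R_i$ consist of all the nodes outside $B_i$.

\medskip

\begin{lem}\label{lem:extract}
If Networks 1 and 2 are satisfied, there is a solution $T_1,\ldots,T_n$ of the system such that $T_i\fle Y_i$, $T_i\fle Z_i$ and
\begin{equation}
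B_i\indep R_i\,|\,T_i\qquad\text{for all }i.\label{eq:block}
\end{equation}
\end{lem}
\begin{IEEEproof}
In Network 1, the path starting at $Y_i$ is attached to the rest of the graph only at $Y_i$. Hence the conditional distribution of $R_i$ given $B_i$ depends only on $Y_i$, and in particular $R_i\indep Z_i\,|\,Y_i$. In Network 2, the node $Y_i$ has no children and its only parent is $Z_i$, so $R_i\indep Y_i\,|\,Z_i$. Lemma \ref{lem:basic}(b) gives a common function $T_i$ of $Y_i$ and $Z_i$ with $R_i\indep Y_i\,|\,T_i$. This proves \eqref{eq:block}.

The nodes $Y_{\mathcal C_1}$ have no parents in Network 1, and the nodes $Z_{\mathcal C_2}$ have no parents in Network 2. So the $T_i$ satisfy both mutual independence conditions.

Fix $j$ and write $b=b_j$. Network 1 gives $Y_b\indep Z_b\,|\,X_j$, so $T_b\fle X_j$ by Lemma \ref{lem:basic}(a). Network 2 gives $X_j\indep Y_b\,|\,Z_{\mathcal A_j}$, so $T_b\fle Z_{\mathcal A_j}$ by the same lemma. We now replace the $Z_i$, $i\in\mathcal A_j$, by the $T_i$ one at a time. Suppose $T_b\fle(Z_i,O)$, where $O$ is a function of $R_i$. Since $b\neq i$, the pair $(T_b,O)$ is a function of $R_i$. So \eqref{eq:block} gives
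\[
H(T_b\,|\,T_i,O)=H(T_b\,|\,Z_i,O)=0.
\]
After all the replacements, $T_b\fle T_{\mathcal A_j}$.
\end{IEEEproof}

\medskip

\begin{thm}\label{thm:equiv}
Networks 1 and 2 are compatible if and only if the system has a nontrivial solution.
\end{thm}
\begin{IEEEproof}
Given a nontrivial solution, put $Y_i=Z_i=V_i$ and $X_j=V_{b_j}$. In each network, the nodes without parents are mutually independent, and every other node is a function of its parents. So both networks are satisfied. For some $i$, the equal variables $Y_i$ and $Z_i$ are not constant, and hence are dependent.

Now suppose that all solutions are trivial and that both networks are satisfied. The $T_i$ of Lemma \ref{lem:extract} are constant, so $B_i\indep R_i$ for all $i$. In Network 2, the parents of $Z_i$ and of $X_j$ lie outside the block of that node. Hence these nodes are independent of their parents. Since $X_j$ has no children in Network 2, it is then independent of all the other nodes.

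For each $i$, choose $j$ with $b_j=i$. We have $Z_i\indep X_j$, and Network 1 gives $Z_i\indep Y_i\,|\,X_j$. Therefore $Z_i\indep Y_i$. Thus every node is independent of its parents in Network 2, and the factorization \eqref{eq:factor} is a product of marginals.
\end{IEEEproof}

\medskip

Lemma \ref{lem:group}, Lemma \ref{lem:normal} and Theorem \ref{thm:equiv} turn a presentation of $\Gamma$ into two networks that are compatible exactly when $\Gamma$ has a nontrivial finite quotient. Theorem \ref{thm:compat} now follows from Theorem \ref{thm:bw}.

\medskip

\section{Construction of the Markov Chains}\label{sec:chains}

We start from a variant of Post's encoding of Turing machines by relations between words \cite{post}. Given relations $\eta=\theta$ over an alphabet $\Sigma$, write $\sim$ for the equivalence of words generated by replacing a factor $\eta$ by $\theta$, or the reverse. The classes $[\eta]$ form a monoid under concatenation. The following lemma is proved in Appendix \ref{app:monoid}.

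\medskip

\begin{lem}\label{lem:monoid}
There exist a finite alphabet $\Sigma$, a letter $a\in\Sigma$, finitely many relations between nonempty words, and a computable sequence of nonempty words, such that each word $\omega$ of the sequence is of one of two kinds:
\begin{itemize}
\item \emph{finite}: the class $[\omega]$ contains finitely many words;
\item \emph{growing}: for every $N$ there is a word $\theta$ with $\omega\sim a^N\theta$.
\end{itemize}
No algorithm decides of which kind a given term of the sequence is.
\end{lem}

\medskip

Fix this alphabet and these relations for the rest of the section.

\medskip

\begin{defn}\label{def:diagram}
A \emph{diagram} is a finite directed graph without loops, with a word $\lambda(u,v)$ over $\Sigma$ on each arc $(u,v)$, and with a set of \emph{triples} $(u,v,w)$ for which $(u,v),(v,w),(u,w)$ are arcs. It must satisfy:
\begin{enumerate}
\item[(D1)] No two vertices are joined in both directions.
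\item[(D2)] $\lambda(u,v)\lambda(v,w)\sim\lambda(u,w)$ for every triple $(u,v,w)$.
\item[(D3)] The arcs labelled by the empty word contain no directed cycle.
\end{enumerate}
A \emph{model} of the diagram is a family of random variables $X_v$, one for each vertex, such that $X_u\to X_v\to X_w$ for every triple $(u,v,w)$.
\end{defn}

\medskip

The next lemma supplies the counterexamples. Its matrices come from a finite quotient of the monoid, as in work on the word problem for finite semigroups \cite{gurevich}. Its density is a sum over disjoint cells, in the manner of Shearer's construction \cite{shearer}.

\medskip

\begin{lem}\label{lem:model}
Let $(y,x,z)$ be a triple of a diagram, and suppose that the class of $\omega:=\lambda(x,z)$ is finite. Then the diagram has a strictly positive model such that:
\begin{enumerate}
\item[(a)] if $\mathcal U_1,\ldots,\mathcal U_m$ are disjoint sets of vertices with no arc between two different sets, then $X_{\mathcal U_1},\ldots,X_{\mathcal U_m}$ are mutually independent;
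\item[(b)] $X_x\to X_y\to X_z$ does not hold.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Let $\mathcal N$ be the set of classes $\alpha$ such that $\alpha\beta=[\omega]$ for some class $\beta$. Every word in such an $\alpha$ is a prefix of a word in $[\omega]$. Hence $\mathcal N$ is finite, and each $\alpha\in\mathcal N$ has a greatest word length $\ell(\alpha)$. If $\alpha[\eta]\in\mathcal N$, then $\alpha\in\mathcal N$ and $\ell(\alpha[\eta])\ge\ell(\alpha)+|\eta|$.

By (D3), there is a function $\varphi$ from the vertices to $[0,1)$ that strictly increases along every arc with the empty label. For $\epsilon>0$ and each arc $(u,v)$, define an $\mathcal N\times\mathcal N$ matrix by
\[
K_{uv}(\alpha,\beta)=\begin{cases}
\epsilon^{\,\ell(\beta)+\varphi(v)-\ell(\alpha)-\varphi(u)}&\text{if }\beta=\alpha[\lambda(u,v)],\\
0&\text{otherwise.}
\end{cases}
\]
Every exponent that occurs is positive, so $K_{uv}\to0$ as $\epsilon\to0$. By (D2) and the closure property of $\mathcal N$ just noted,
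\begin{equation}
K_{uv}K_{vw}=K_{uw}\qquad\text{for every triple }(u,v,w).\label{eq:K}
\end{equation}
Also $K_{xz}\neq0$, because its entry at the class of the empty word and $[\omega]$ is nonzero.

Each $X_v$ will take values $\xi_v\in\{-1,1\}^{\mathcal N}$, viewed as column vectors. Call the arcs and the triples \emph{cells}, and give them the weights
\[
g_{uv}:=\xi_u^{\mathsf T}K_{uv}\,\xi_v,\qquad g_{uvw}:=g_{uv}g_{vw}-g_{uw}.
\]
The uniform average of $\xi_v$ is zero, and that of $\xi_v\xi_v^{\mathsf T}$ is the identity matrix. So by \eqref{eq:K}, the weight of a cell has average zero over $\xi_v$ for each vertex $v$ of that cell. Define
\[
f:=\sum_{\mathcal M}\prod_{\sigma\in\mathcal M}g_\sigma,
\]
where $\mathcal M$ ranges over all sets of pairwise vertex-disjoint cells. The empty set contributes $1$. Fix $\epsilon$ so small that $f>0$ everywhere.

Averaging over $\xi_v$ removes exactly the terms in which some cell contains $v$. Thus $f$ is a probability density with respect to the uniform distribution. Its marginal on a set $\mathcal U$ of vertices is the same sum, restricted to the cells inside $\mathcal U$.

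In (a), every cell inside $\bigcup_i\mathcal U_i$ lies in a single $\mathcal U_i$, so the marginal density factorizes. For a triple $(u,v,w)$, condition (D1) shows that the only cells inside $\{u,v,w\}$ are the triple and its three arcs. Any two of these intersect, so the marginal density is
\[
1+g_{uv}+g_{vw}+g_{uw}+g_{uvw}=(1+g_{uv})(1+g_{vw}).
\]
Hence $X_u\to X_v\to X_w$, and we have a model.

For (b), the pair $(X_x,X_z)$ has density $1+g_{xz}$, so $\mathbb E[X_z|X_x]=K_{xz}^{\mathsf T}X_x$. Suppose that $X_x\to X_y\to X_z$ holds. Together with $X_y\to X_x\to X_z$, it gives
\[
K_{xz}^{\mathsf T}X_x=\mathbb E[X_z|X_x,X_y]=\mathbb E[X_z|X_y].
\]
Since $(X_x,X_y)$ has full support, the left side must be constant. This contradicts $K_{xz}\neq0$.
\end{IEEEproof}

\medskip

We now build a diagram from a word $\omega=\omega_n\cdots\omega_1$ of the sequence in Lemma \ref{lem:monoid}. To end up with boundedly many chains, we must keep the degrees bounded independently of $\omega$. For this reason the letters are introduced on $n$ separate levels, and then transported to the top level.

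The \emph{base graph} has vertices $x_i,z_i,\gamma'_i,\gamma''_i$ for $0\le i\le n$ and $\gamma\in\Sigma$. Put $x:=x_n$, $y:=a''_n$ and $z:=z_n$. Its arcs are:
\begin{itemize}
\item $(x_i,\gamma'_i)$ with label $\gamma$, and $(\gamma'_i,\gamma''_i)$ and $(\gamma''_i,x_i)$ with empty labels;
\item $(x_i,x_{i-1})$ and $(z_{i-1},z_i)$ with empty labels, for $i\ge1$;
\item $(x_i,z_i)$ with label $\omega_i\cdots\omega_1$, which is empty for $i=0$;
\item $(y,z)$ with label $\omega$.
\end{itemize}
It has the single triple $(y,x,z)$, and it satisfies (D1)--(D3).

The label of a walk is the concatenation of the labels of its arcs. For a word $\eta$, let $\langle\eta\rangle_i$ be the closed walk at $x_i$ that goes around the cycle $x_i\,\gamma'_i\,\gamma''_i\,x_i$ for each letter $\gamma$ of $\eta$ in turn. We wish to impose the following \emph{equations} between walks, written as sequences of vertices:
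\begin{enumerate}
\item[(E1)] $\langle\eta\rangle_n$ and $\langle\theta\rangle_n$, for each relation $\eta=\theta$;
\item[(E2)] $x_i\,\langle\gamma\rangle_{i-1}$ and $\langle\gamma\rangle_i\,x_{i-1}$, for $i\in[n]$ and $\gamma\in\Sigma$;
\item[(E3)] $x_i\,z_i$ and $\langle\omega_i\rangle_i\,x_{i-1}\,z_{i-1}\,z_i$, for $i\in[n]$.
\end{enumerate}
In each equation, the two walks have the same endpoints, at least one arc each, and equivalent labels.

For each equation, with walks $v_0\cdots v_m$ and $v'_0\cdots v'_{m'}$, add a \emph{gadget} with new vertices $o,r_1,\ldots,r_m,r'_1,\ldots,r'_{m'}$. The triples for the first walk are
\begin{gather*}
(v_0,o,v_1),\qquad(o,r_1,v_1),\\
(o,r_{h+1},r_h),\qquad(r_{h+1},r_h,v_h),\qquad(r_{h+1},v_h,v_{h+1})\qquad\text{for }1\le h<m.
\end{gather*}
Add the same triples for the second walk, using $v'_h$, $r'_h$ and the same vertex $o$. Finally add
\[
(o,r_m,r'_{m'}),\qquad(r_m,r'_{m'},v_m).
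\]
The new arcs are those that these triples require. A new arc that ends at a new vertex gets the empty label. The arcs $(r_h,v_h)$ and $(r_{h+1},v_h)$ get the label of the walk $v_0\cdots v_h$, and $(o,v_1)$ gets the label of $v_0v_1$. The arcs for the second walk are labelled likewise. These labels are well defined: $v_h\neq v_{h+1}$, and if $v_1=v'_1$, the two labels given to $(o,v_1)$ agree.

\medskip

\begin{lem}\label{lem:diagram}
The base graph with all its gadgets is a diagram. Each vertex lies in at most $d$ arcs and at most $d$ triples, where $d$ does not depend on $\omega$.
\end{lem}
\begin{IEEEproof}
The only arc entering a gadget from the base graph is $(v_0,o)$. The only arcs from $o$ to the base graph end at $v_1$ or $v'_1$, and these differ from $v_0$. The arcs between new vertices follow the order $o,r_m,\ldots,r_1,r'_{m'},\ldots,r'_1$. This gives (D1).

For the triple $(r_m,r'_{m'},v_m)$, condition (D2) says that the two walks have equivalent labels. For every other triple it holds as an equality of words.

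For (D3), there is no cycle among the new vertices. A path with empty labels through a gadget enters from $v_0$ and leaves to some $v_h$ (or $v'_h$) with $h\ge1$. It can be replaced by the walk $v_0\cdots v_h$ (or $v'_0\cdots v'_h$), whose label is then empty. A cycle with empty labels would therefore give one in the base graph.

Finally, the degrees in the base graph, the lengths of the equations, and the number of equations that contain a given base vertex are all bounded in terms of $\Sigma$ and the relations. Each new vertex belongs to one gadget. This gives $d$.
\end{IEEEproof}

\medskip

\begin{lem}\label{lem:growing}
If $\omega$ is growing, then every model of this diagram satisfies $X_x\to X_y\to X_z$.
\end{lem}
\begin{IEEEproof}
Consider the finite-dimensional space of real functions on the support of the model, with inner product $\mathbb E[fg]$. The operator $P_v:=\mathbb E[\,\cdot\,|X_v]$ is the orthogonal projection onto the functions of $X_v$. To a sequence of vertices $v_0\cdots v_m$, assign the operator $P_{v_0}\cdots P_{v_m}$. A Markov chain $X_u\to X_v\to X_w$ gives
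\[
P_uP_vP_w=P_uP_w.
\]
So the middle vertex of a triple can be inserted between the other two, or deleted from there, without changing the operator.

In a gadget, the first two triples turn $v_0\,v_1$ into $v_0\,o\,r_1\,v_1$. The three triples with index $h$ give the steps
\[
o\,r_h\,v_h\,v_{h+1}\ \leadsto\ o\,r_{h+1}\,r_h\,v_h\,v_{h+1}\ \leadsto\ o\,r_{h+1}\,v_h\,v_{h+1}\ \leadsto\ o\,r_{h+1}\,v_{h+1}.
\]
Thus the two walks become $v_0\,o\,r_m\,v_m$ and $v_0\,o\,r'_{m'}\,v_m$. The last two triples turn both of these into $v_0\,o\,r_m\,r'_{m'}\,v_m$. Hence the two walks of every equation have the same operator.

Let $L_i(\eta)$ be the operator of $\langle\eta\rangle_i$. It begins and ends with $P_{x_i}$, and $L_i(\eta\theta)=L_i(\eta)L_i(\theta)$. By (E1), $L_n(\eta)$ depends only on $[\eta]$. By (E2) and induction on the length of $\eta$,
\[
P_{x_i}L_{i-1}(\eta)=L_i(\eta)P_{x_{i-1}}.
\]
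We claim that $P_{x_i}P_{z_i}=L_i(\omega_i\cdots\omega_1)S_i$, where $S_i$ is a product of projections. For $i=0$, take $S_0=P_{z_0}$. For $i\ge1$, equation (E3) gives
\begin{align*}
P_{x_i}P_{z_i}&=L_i(\omega_i)\,P_{x_i}\,(P_{x_{i-1}}P_{z_{i-1}})\,P_{z_i}\\
&=L_i(\omega_i)\,P_{x_i}L_{i-1}(\omega_{i-1}\cdots\omega_1)\,S_{i-1}P_{z_i}\\
&=L_i(\omega_i\cdots\omega_1)\,P_{x_{i-1}}S_{i-1}P_{z_i},
\end{align*}
which proves the claim. Since $\omega$ is growing, for every $N$ we obtain
\begin{equation}
P_xP_z=L^NS'_N,\qquad\text{where }L:=L_n(a)=P_xP_{a'_n}P_yP_x\text{ and }\|S'_N\|\le1.\label{eq:power}
\end{equation}

We now use the usual argument for alternating projections \cite{halperin}. Let $\mathcal F$ be the intersection of the ranges of $P_x$, $P_{a'_n}$ and $P_y$. The operator $L$ fixes $\mathcal F$ pointwise and maps $\mathcal F^\perp$ into itself. If $\|Lf\|=\|f\|$, then each projection in turn fixes $f$, so $f\in\mathcal F$. As the dimension is finite, $L$ has norm less than $1$ on $\mathcal F^\perp$. Letting $N\to\infty$ in \eqref{eq:power} shows that the range of $P_xP_z$ lies in $\mathcal F$.

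Therefore $\mathbb E[g(X_z)|X_x]$ is a function of $X_y$ for every $g$. By the triple $(y,x,z)$, it equals $\mathbb E[g(X_z)|X_x,X_y]$. This says that $X_z\indep X_x\,|\,X_y$.
\end{IEEEproof}

\medskip

It remains to pack the triples into boundedly many chains.

\medskip

\begin{IEEEproof}[Proof of Theorem \ref{thm:chains}]
Say that two triples \emph{conflict} if they share a vertex, or if an arc joins a vertex of one to a vertex of the other. By Lemma \ref{lem:diagram}, each triple conflicts with fewer than $k_0:=3d(d+1)$ others. Colour the triples greedily with at most $k_0$ colours, so that conflicting triples get different colours. For each colour used, concatenate its triples into one sequence. No index is repeated within a sequence. Repeat one of the sequences if necessary to obtain exactly $k$.

Every distribution that satisfies these $k$ chains is a model of the diagram. If $\omega$ is growing, the chains therefore imply $X_x\to X_y\to X_z$ by Lemma \ref{lem:growing}.

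If $\omega$ is finite, take the strictly positive model of Lemma \ref{lem:model}. By part (a), the triples of one colour are mutually independent. A concatenation of independent Markov chains is a Markov chain, so all $k$ chains hold. By part (b), $X_x\to X_y\to X_z$ fails. The theorem follows from Lemma \ref{lem:monoid}.
\end{IEEEproof}

\medskip

\section{Two Markov Chains}\label{sec:two}

Fix two sequences of indices in $[n]$, possibly with repetitions. Let $\mathcal V_1,\mathcal V_2$ be the sets of indices that occur in them, and put $\mathcal W:=\mathcal V_1\cap\mathcal V_2$. Call $\mathcal J\subseteq[n]$ \emph{convex} if, in each sequence, the positions holding members of $\mathcal J$ are consecutive (there may be none). The smallest convex set containing given indices is their \emph{hull}. It is computed by repeatedly adding any index that occurs between two positions holding current members. We need four observations.
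\begin{enumerate}
\item[(H1)] If both chains hold and $v\in\hull(u)$, then $X_u\fle X_v$. This follows by applying Lemma \ref{lem:basic}(a) at each step of the computation.
\item[(H2)] If $u\notin\mathcal V_1$ and $\hull(u)$ meets $\mathcal V_1$, then it meets $\mathcal W$. Indeed, the computation can first enter $\mathcal V_1$ only through the second sequence.
\item[(H3)] Two convex sets that share an element of $\mathcal W$ have a convex union.
\item[(H4)] Place independent uniform bits on some convex sets, and let $X_v$ be the tuple of bits whose sets contain $v$. Then both chains hold.
\end{enumerate}

Kawabata and Yeung \cite{kawabata} proved that the $I$-measure of a Markov chain $U_1\to\cdots\to U_\ell$ is nonnegative and supported on intervals. That is, the intervals of $[\ell]$ have nonnegative weights such that $H(U_{\mathcal S})$ is the total weight of the intervals meeting $\mathcal S$, for every $\mathcal S\subseteq[\ell]$. We use this in the following form.

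\medskip

\begin{lem}\label{lem:imeasure}
Suppose both chains hold. Let $\mathcal A,\mathcal B,\mathcal C\subseteq\mathcal V_1$ with $I(X_{\mathcal A};X_{\mathcal B}|X_{\mathcal C})>0$. Then some convex set meets $\mathcal A$ and $\mathcal B$, avoids $\mathcal C$, and contains no index of a constant variable.
\end{lem}
\begin{IEEEproof}
Apply the theorem of \cite{kawabata} to chain $t$. If two positions hold the same variable, their conditional entropies given each other vanish, so an interval of positive weight contains both or neither. We thus get weights $\mu_t(\mathcal J)\ge0$ on the nonempty sets $\mathcal J\subseteq\mathcal V_t$ such that
\[
H(X_{\mathcal S})=\sum_{\mathcal J:\,\mathcal J\cap\mathcal S\neq\emptyset}\mu_t(\mathcal J)\qquad\text{for }\mathcal S\subseteq\mathcal V_t.
\]
A set of positive weight occupies consecutive positions in sequence $t$ and contains no constant variable. By M\"obius inversion, the entropies of the subsets of $\mathcal W$ determine the total weight of the sets with any given nonempty trace on $\mathcal W$. So these totals are the same for $\mu_1$ and $\mu_2$.

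Now $I(X_{\mathcal A};X_{\mathcal B}|X_{\mathcal C})$ is the total $\mu_1$-weight of the sets that meet $\mathcal A$ and $\mathcal B$ and avoid $\mathcal C$. Take such a set $\mathcal J$ of positive weight. If $\mathcal J\cap\mathcal W=\emptyset$, then $\mathcal J$ is convex and we are done. Otherwise choose $\mathcal J'$ with $\mu_2(\mathcal J')>0$ and $\mathcal J'\cap\mathcal W=\mathcal J\cap\mathcal W$. The traces of $\mathcal J\cup\mathcal J'$ on $\mathcal V_1$ and $\mathcal V_2$ are $\mathcal J$ and $\mathcal J'$, so this union is the required set.
\end{IEEEproof}

\medskip

\begin{thm}\label{thm:criterion}
Let $\mathcal A,\mathcal B\subseteq[n]$ be nonempty, not necessarily disjoint, and suppose $c\notin\hull(v)$ for all $v\in\mathcal A\cup\mathcal B$. The two chains imply $X_{\mathcal A}\indep X_{\mathcal B}\,|\,X_c$ if and only if:
\begin{enumerate}
\item $c\in\hull(u,v)$ for all $u\in\mathcal A$ and $v\in\mathcal B$; and
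\item for some $t\in\{1,2\}$, the set $\hull(v)$ meets $\mathcal V_t$ for all $v\in\mathcal A\cup\mathcal B\cup\{c\}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
If Condition 1 fails for $u,v$, one bit placed on $\hull(u,v)$ gives a counterexample by (H4).

If Condition 2 fails, choose $s_1,s_2\in\mathcal A\cup\mathcal B\cup\{c\}$ with $\hull(s_t)\cap\mathcal V_t=\emptyset$. Choose also $u\in\mathcal A$ and $v\in\mathcal B$. Let $(\beta_1,\beta_2,\beta_3,\beta_4)$ be uniform over the bit strings of even parity, and place these bits on $\hull(s_1)$, $\hull(s_2)$, $\hull(u)$ and $\hull(v)$, respectively. Chain $t$ does not involve $\beta_t$, and any three of the bits are independent. So both chains hold by (H4).

Each of $\beta_1,\beta_2$ is a function of $X_{\mathcal A}$, $X_{\mathcal B}$ or $X_c$, and $X_c$ is a function of $(\beta_1,\beta_2)$. Therefore $X_{\mathcal A}\indep X_{\mathcal B}\,|\,X_c$ would give $\beta_3\indep\beta_4\,|\,(\beta_1,\beta_2)$, which is false.

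Now assume both conditions, say with $t=1$. For $v\in\mathcal A\cup\mathcal B$, put $v^*=v$ if $v\in\mathcal V_1$. Otherwise choose $v^*\in\hull(v)\cap\mathcal W$, using (H2). This defines sets $\mathcal A^*,\mathcal B^*\subseteq\mathcal V_1$. By (H1), it suffices to prove $X_{\mathcal A^*}\indep X_{\mathcal B^*}\,|\,X_c$.

We claim that every convex set $\mathcal J$ meeting $\mathcal A^*$ and $\mathcal B^*$ contains $c$. Let $u^*,v^*\in\mathcal J$, where $u\in\mathcal A$ and $v\in\mathcal B$. Each of $\hull(u)$ and $\hull(v)$ either lies in $\mathcal J$ or shares an element of $\mathcal W$ with it. By (H3), $\mathcal J\cup\hull(u)\cup\hull(v)$ is convex, so it contains $c$ by Condition 1. Since $c$ lies in neither hull, $c\in\mathcal J$.

If $c\in\mathcal V_1$, the claim and Lemma \ref{lem:imeasure} with $\mathcal C=\{c\}$ finish the proof. Otherwise, (H2) and (H1) show that $X_c$ is a function of one variable that occurs in both chains. Conditioning on a value of $X_c$ then preserves both chains and makes $X_c$ constant. The claim and Lemma \ref{lem:imeasure} with $\mathcal C=\emptyset$ show that $X_{\mathcal A^*}\indep X_{\mathcal B^*}$ under each such conditional distribution.
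\end{IEEEproof}

\medskip

Theorem \ref{thm:two} follows. The third chain is a conjunction of statements $X_{\mathcal A}\indep X_{\mathcal B}\,|\,X_c$. By (H1), we may delete from $\mathcal A$ and $\mathcal B$ every $v$ with $c\in\hull(v)$. If either set becomes empty, the statement is implied. Otherwise Theorem \ref{thm:criterion} decides it with polynomially many hull computations.

\medskip

\section{Conclusion and Future Directions}

We proved that the compatibility of two Bayesian network structures is undecidable (Theorem \ref{thm:compat}). Consequently, no algorithm recognizes the sets of CIs that are equivalent to a network structure (Corollary \ref{cor:recog}). We also proved that implication is undecidable for a fixed number of Markov chains (Theorem \ref{thm:chains}), and decidable in polynomial time for two (Theorem \ref{thm:two}). The two sources of hardness are different. Compatibility is hard because of deterministic relations, while Markov chains are hard even for distributions arbitrarily close to uniform.

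The following questions remain open.
\begin{itemize}
\item \textbf{The exact number of Markov chains.} Our $k_0$ depends on a universal Turing machine, and we have not tried to make it small. Is implication from three chains decidable?
\item \textbf{Recognition for strictly positive distributions.} Proposition \ref{prop:sharp}(b) decides when two networks collapse to the graph with no edges. Can one decide when they are equivalent to some other network?
\item \textbf{One network and one CI.} Is implication decidable when the premises are one network structure and a single additional CI?
\end{itemize}

\medskip

\appendix

\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

(a) A network with at most one parent per node is equivalent to the following CIs, one for each node $i$: the node $i$ together with its descendants is independent of all the remaining nodes, given $\pa(i)$. These CIs are saturated, that is, each involves all the variables. So are the CIs $X_i\indep X_{[n]\setminus\{i\}}$. Implication among saturated CIs coincides with derivability by the semi-graphoid axioms \cite{malvestuto,gp}, and is therefore decidable.

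(b) If $i$ and $j$ are adjacent in both networks, take $X_i,X_j$ to be dependent bits with full support, and the other variables to be independent of everything.

Conversely, let a strictly positive distribution satisfy $G_1$ and $G_2$, where no two nodes are adjacent in both. We show by induction on $n$ that it is a product. First delete from $G_2$ every edge $i\to j$ for which the factor of $j$ in \eqref{eq:factor} does not depend on $x_i$. Let $v$ be a node without children in $G_1$.

Suppose $v$ has a child in $G_2$, and let $c$ be its last child in a topological order of $G_2$. Then $c$ is not a parent of $v$ in $G_1$, so $X_v$ and $X_c$ are independent given all the other variables. Fix the values of those variables. In the factorization for $G_2$, all factors are positive, and only the factor of $c$ can involve both $x_v$ and $x_c$. Hence this factor has the form $\alpha(x_v)\beta(x_c)$. Summing over $x_c$ shows that $\alpha$ is constant. So the factor never depends on $x_v$, and the edge $v\to c$ would have been deleted.

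Thus $v$ has no children in either network. The conditional distribution of $X_v$ given the rest is a function of $x_{\pa_{G_1}(v)}$, and also a function of $x_{\pa_{G_2}(v)}$. These two sets are disjoint and the support is a product set, so this function is constant. Hence $X_v$ is independent of the rest. Remove $v$ from both networks and apply the induction hypothesis.

\subsection{Proof of Lemma \ref{lem:monoid}}\label{app:monoid}

Fix a deterministic one-tape Turing machine whose halting problem is undecidable, with blank symbol $\square$. A \emph{configuration} is a word $\triangleright\,u\,q\,v\,\triangleleft$, where $q$ is a state and $u,v$ are words of tape symbols. The head is on the first letter of $v$, or on a blank if $v$ is empty. Use the following rewriting rules:
\begin{itemize}
\item $qs\mapsto s'q'$, if in state $q$ reading $s$ the machine writes $s'$, enters $q'$ and moves right;
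\item $tqs\mapsto q'ts'$ for every tape symbol $t$, and $\triangleright qs\mapsto\triangleright q'\square s'$, if it moves left instead;
\item $q\triangleleft\mapsto q\square\triangleleft$ for every non-halting state $q$.
\end{itemize}
At most one rule applies to a configuration, and it applies at one position only. No rule shortens a word. A rule applied in either direction turns a configuration into a configuration. The rewriting of an initial configuration terminates exactly when the machine halts.

Let $\Sigma$ consist of the symbols above and a new letter $a$. The relations are $\eta=a\theta$ for each rule $\eta\mapsto\theta$, and $a\gamma=\gamma a$ for each $\gamma\neq a$. The sequence of words is the sequence of initial configurations.

If the rewriting of $\omega$ does not terminate, then $\omega\sim a^N\theta_N$ for every $N$, where $\theta_N$ is the configuration after $N$ steps. So $\omega$ is growing.

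Suppose instead that it terminates at $\theta_N$ after $N$ steps. Consider the following property of a word: it contains $m\le N$ copies of $a$, and deleting them leaves a configuration that reaches $\theta_N$ in exactly $N-m$ steps. The word $\omega$ has this property, and the commutation relations preserve it. Replacing $\eta$ by $a\theta$ preserves it because the rewriting is deterministic and no rule applies to $\theta_N$. Replacing $a\theta$ by $\eta$ preserves it because this passes to a predecessor configuration and lowers $m$ by one. So every word in $[\omega]$ has the property. Such a word has length at most $N+|\theta_N|$, and hence $[\omega]$ is finite.

\medskip

\begin{thebibliography}{99}

\bibitem{pearl} J.~Pearl, \emph{Probabilistic Reasoning in Intelligent Systems}. Morgan Kaufmann, 1988.

\bibitem{gvp} D.~Geiger, T.~Verma, and J.~Pearl, ``Identifying independence in Bayesian networks,'' \emph{Networks}, vol.~20, no.~5, pp. 507--534, 1990.

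\bibitem{meek} C.~Meek, ``Strong completeness and faithfulness in Bayesian networks,'' in \emph{Uncertainty in Artificial Intelligence}, 1995, pp. 411--418.

\bibitem{matzkevich} I.~Matzkevich and B.~Abramson, ``The topological fusion of Bayes nets,'' in \emph{Uncertainty in Artificial Intelligence}, 1992, pp. 191--198.

\bibitem{sagrado} J.~del Sagrado and S.~Moral, ``Qualitative combination of Bayesian networks,'' \emph{International Journal of Intelligent Systems}, vol.~18, no.~2, pp. 237--249, 2003.

\bibitem{vp} T.~Verma and J.~Pearl, ``An algorithm for deciding if a set of observed independencies has a causal explanation,'' in \emph{Uncertainty in Artificial Intelligence}, 1992, pp. 323--330.

\bibitem{li23} C.~T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' \emph{IEEE Transactions on Information Theory}, vol.~69, no.~6, pp. 3493--3510, 2023.

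\bibitem{ky} L.~K\"uhne and G.~Yashfe, ``On entropic and almost multilinear representability of matroids,'' arXiv:2206.03465, 2022.

\bibitem{lipair} C.~T. Li, ``A pair of Bayesian network structures has undecidable conditional independencies,'' arXiv:2405.07107, 2024.

\bibitem{makowski} M.~Makowski, ``On the complexity of the conditional independence implication problem with bounded cardinalities,'' arXiv:2408.02550, 2024.

\bibitem{yashfe} G.~Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302, 2025.

\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{bw} M.~R. Bridson and H.~Wilton, ``The triviality problem for profinite completions,'' \emph{Inventiones Mathematicae}, vol.~202, no.~2, pp. 839--874, 2015.

\bibitem{matus} F.~Mat\'u\v{s}, ``Matroid representations by partitions,'' \emph{Discrete Mathematics}, vol.~203, pp. 169--194, 1999.

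\bibitem{post} E.~L. Post, ``Recursive unsolvability of a problem of Thue,'' \emph{Journal of Symbolic Logic}, vol.~12, no.~1, pp. 1--11, 1947.

\bibitem{gurevich} Y.~S. Gurevich, ``The problem of equality of words for certain classes of semigroups,'' \emph{Algebra i Logika}, vol.~5, no.~5, pp. 25--35, 1966.

\bibitem{shearer} J.~B. Shearer, ``On a problem of Spencer,'' \emph{Combinatorica}, vol.~5, no.~3, pp. 241--245, 1985.

\bibitem{halperin} I.~Halperin, ``The product of projection operators,'' \emph{Acta Scientiarum Mathematicarum (Szeged)}, vol.~23, pp. 96--99, 1962.

\bibitem{kawabata} T.~Kawabata and R.~W. Yeung, ``The structure of the $I$-measure of a Markov chain,'' \emph{IEEE Transactions on Information Theory}, vol.~38, no.~3, pp. 1146--1149, 1992.

\bibitem{malvestuto} F.~M. Malvestuto, ``A unique formal system for binary decompositions of database relations, probability distributions, and graphs,'' \emph{Information Sciences}, vol.~59, no. 1--2, pp. 21--52, 1992.

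\bibitem{gp} D.~Geiger and J.~Pearl, ``Logical and algorithmic properties of conditional independence and graphical models,'' \emph{The Annals of Statistics}, vol.~21, no.~4, pp. 2001--2021, 1993.

\end{thebibliography}

\end{document}
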